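\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}

\title{What deletions really cost in Robin Hood Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robin Hood hashing supports searches in constant expected time at loads arbitrarily close to 1, as long as nothing is deleted. For a long sequence of insertions and random deletions, Poblete and Viola bounded the variance of the standard search cost by $\beta+O(1)$, where $\beta=1/(1-\alpha)$ and $\alpha$ is the load. This gives searches of cost $O(\sqrt\beta)$, in an infinite table that is assumed to be in a steady state.

We analyze the process in a table of $m$ cells, at loads up to and including a full table. When $\Omega(\sqrt m)$ cells are free, a successful search takes $\ln\beta+O(1)$ expected probes. This is optimal up to an additive constant among all collision rules without lookahead and all fixed search orders.

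The infinite model has a threshold of validity. It gives the correct distribution when the number of free cells is much larger than $\sqrt m$. When that number is much smaller there is a different limit law, which we compute. The variance is asymptotic to $\beta+\beta^2\ln m/(2m)$, so the bound $\beta+O(1)$ fails in full tables, and mean-centered search there costs $\Theta(\sqrt m)$. Nevertheless, organ-pipe search costs $O(\log^3\beta)$ at every load.
\end{abstract}

\section{Introduction}

In the Robin Hood method of Celis, Larson and Munro \cite{CLM,Celis}, a cell claimed by two keys goes to the one that has made more probes, that is, to the one of greater \emph{age}. The rule leaves the mean age unchanged. However, it packs the ages closely together, so a search can begin at the likely ages. Poblete and Viola \cite{PV16,PV19} proved that in an infinite table without deletions the variance of the age is bounded at all loads, and hence that searches take constant expected time.

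They also studied tables in which random keys are repeatedly deleted and replaced, a deletion simply marking its cell as available. In our notation their result reads as follows.

\medskip
\noindent\textbf{Theorem} (\cite{PV16}, Section 4). \emph{Consider an infinite table of load $\alpha<1$ in a steady state. Let $\beta=1/(1-\alpha)$, and let $\tilde X$ be the age of a random key. Then $\tilde r_a=\alpha\,\E(\tilde X-a)^+$ satisfies
\begin{equation}\label{eq:PV}
\tilde r_0=\beta-1,\qquad \tilde r_{a+1}=\frac{\tilde r_a^2}{1+\tilde r_a}.
\end{equation}
The mean of $\tilde X$ is $\beta$ and its variance is at most $\beta+\frac13$.}
\medskip

The journal version \cite{PV19} improves the bound to $\beta$. Three questions remain. What does a search cost, given that the variance yields only $O(\sqrt\beta)$? Could another collision rule do better? And when does (\ref{eq:PV}) describe a table with $m$ cells, whose load may be as high as 1? We prove the following.

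\begin{itemize}
\item For $\beta=O(\sqrt m)$, an explicit search order costs $\ln\beta+O(1)$ in the steady state (Theorem \ref{thm:search}). Every rule without lookahead, with every fixed search order, costs at least $\ln\beta-1$ (Theorem \ref{thm:lower}).
\item The cost rises slowly. For $\beta\le\sqrt m$ it is $O(1+\min(t/m,\ln\beta))$ after $t$ replacements (Theorem \ref{thm:time}).
\item The variance is asymptotic to $\beta+\beta^2\ln m/(2m)$, which is about $\frac12m\ln m$ in a full table (Theorem \ref{thm:var}).
\item Recurrence (\ref{eq:PV}) is asymptotically exact when $\beta/\sqrt m\to0$ (Theorem \ref{thm:many}). When $\beta/\sqrt m\to\infty$, the ages spread over a range of order $\beta/\sqrt m$ and have an explicit continuous limit law (Theorem \ref{thm:few}).
\item In the latter case the ages within a single table gather around a few random centers. As a result, organ-pipe search costs $O(\log^3\beta)$ at all loads (Theorem \ref{thm:organ}).
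\end{itemize}
We believe that the last bound can be lowered to $O(\log\beta)$, but we have not proved this.

We do not approximate the process by a differential equation. Instead we combine exact balance equations for the finite table with one exponential inequality, Lemma \ref{lem:wall}. It says that a key seldom reaches age $a$ while the rest of the table lags far behind $a$.

\section{Modeling hashing with deletions}

We use \emph{random probing}. Each key $x$ has a sequence $h_1(x),h_2(x),\dots$ of independent uniform cells, and it has age $i$ if it was placed by its $i$th probe. A probe that finds a free cell ends the insertion. Otherwise a \emph{discipline} decides which of the two keys stays, and the other makes its next probe. A discipline \emph{without lookahead} may use the whole past, but not probes that have yet to be made. Robin Hood (RH) lets the older key stay.

The table has $m$ cells and $n$ keys. A \emph{step} deletes a uniformly random key and then inserts a new key. Marked cells count as free and retain no age. We assume $m/2+1\le n\le m$ and put
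\[
\alpha=\frac{n-1}m,\quad \beta=\frac1{1-\alpha},\quad \gamma=\frac\beta{\sqrt m},\quad \rho=1-\frac1n,\quad c=\lfloor\beta+\ln\beta\rfloor .
\]
Thus $\alpha$ is the load seen by an insertion, $2\le\beta\le m$, and $\gamma^2\le\beta$. A full table has $\beta=m$. The number $G$ of probes in a step is geometric with mean $\beta$.

We study successful searches for a uniformly random key, whose age is denoted by $X$. A search tries the indices of the probe sequence in some order, and its cost is the position of $X$ in that order. As usual, accidental early hits due to repeated cells are not credited. An order is \emph{fixed} if it depends only on $m$ and $n$. The search \emph{centered} at $a$ tries the indices by increasing distance from $a$, and it has expected cost $\Theta(1+\E|X-a|)$. The \emph{organ-pipe} search of Celis \cite{Celis} keeps a count of the keys of each age and tries the most frequent ages first. For each table, this is the best order.

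Devroye, Morin and Viola \cite{DMV} determined the maximum age at a fixed load without deletions. Mitzenmacher \cite{Mit} obtained fluid limits, with and without deletions, from the Markov chain of successive probes that we also use. His approximation concerns a fixed load, finitely many ages and $O(m)$ operations. Constant query time in dynamic full tables is achieved by a quite different scheme, the rainbow hashing of Bender, Kuszmaul and Zhou \cite{BKZ}, which lies outside the class of disciplines above.

\section{Analysis of the steady state}

Write the ages as a vector $\lambda$ with $n$ coordinates. Up to the order of the coordinates, an RH step does the following. It draws $G$ and a uniform coordinate $I$, and sets $\lambda_I=1$. Then, $G-1$ times, it draws a uniform coordinate $I'\ne I$ and replaces $(\lambda_I,\lambda_{I'})$ by
\[
\bigl(\min(\lambda_I,\lambda_{I'})+1,\ \max(\lambda_I,\lambda_{I'})\bigr).
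\]
All these draws are independent.

\begin{lemma}\label{lem:mix}
The ages have a unique stationary law, and under it $\E X=\beta$. Starting from a table of total age $s$, the total variation distance to this law after $t$ steps is at most $\rho^t(s+n\beta)$.
\end{lemma}
\begin{proof}
Run two copies with the same draws. Resetting $\lambda_I$ multiplies their expected $\ell^1$ distance by $\rho$, and sorting a pair of coordinates never increases that distance. A step is therefore a contraction in the Wasserstein metric, and Banach's theorem gives the stationary law. A step changes the total age by $G-X$, so $\E X=\beta$. Distinct integer vectors are at distance at least 1, which gives the stated bound and uniqueness.
\end{proof}

From now on the table is in its steady state, unless we say otherwise.

We observe the table at each probe, counting the probing key with the index $A$ of that probe as its age. If the cell that is hit has age $B$, with $B=0$ for a free cell, then the next probe has age $\min(A,B)+1$. Given the past, a probe is the last of its step with probability $1/\beta$, and in that case the $n$ ages are those of the resulting table. Hence, for every function $f\ge0$ of $(\lambda,A)$,
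\begin{equation}\label{eq:last}
\E\sum_{\text{probes of a step}}f=\beta\,\E f(\text{last probe}).
\end{equation}
This holds for any insertion into any table, with $\beta$ replaced by its mean number of probes. Expectations involving $A$ will refer to the last probe of a step.

Let $N_i$ be the number of keys of age at least $i$. For integers $a\ge0$ define
\begin{gather*}
W_a=\sum_x(a-\lambda_x)^+,\qquad R_a=\sum_x(\lambda_x-a)^+,\qquad \tau_a=\E(X-a)^+,\qquad r_a=\frac nm\tau_a,\\
v_i=\frac{m+1-N_i}m,\qquad D_a=\sum_{i=1}^av_i=\frac{W_a}m+\frac a\beta .
\end{gather*}
Also let $Y=\min(X,a)$. Then $\E[Y\mid\lambda]=a-W_a/n$ and $\tau_a=\beta-a+\E W_a/n$.

A deletion, which resets one age to 0, raises $W_a$ by $Y$. Each probe of age at most $a$ lowers it by 1. In the steady state every level is crossed upwards and downwards equally often on average. The same reasoning applies to $R_a$. By (\ref{eq:last}), for any function $g$ bounded on the relevant range,
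\begin{align}
\beta\,\E[g(W_a);A\le a]&=\E\sum_{0\le j<Y}g(W_a+j),\label{eq:W}\\
\beta\,\E[g(R_a);A>a]&=\E\sum_{0\le j<(X-a)^+}g(R_a-j).\label{eq:R}
\end{align}
Taking $g=1$ in (\ref{eq:R}) and using $A\le G$ gives
\begin{equation}\label{eq:tau}
0<\tau_a=\beta\Pr\{A>a\}\le\beta\alpha^a .
\end{equation}
Taking $g(w)=w$ in (\ref{eq:W}), as in Kingman's bound for queues \cite{King}, and rearranging gives
\begin{equation}\label{eq:King}
\tau_a\bigl(\E W_a-\E[W_a\mid A>a]\bigr)+\frac{\Var W_a}n=\E\binom Y2 .
\end{equation}

Next consider the number of cells holding an age at least $i$. It rises to $j$ when a probe with $A\ge i$ and $N_i=j$ hits one of the other $m+1-j$ cells. It falls from $j$ when one of these $j$ keys is deleted. Thus
\[
\beta\Pr\{A\ge i,\ N_i=j\}\,\frac{m+1-j}m=\Pr\{N_i=j\}\,\frac jn .
\]
Dividing by $(m+1-j)/m$ and summing over $j$, we find
\begin{equation}\label{eq:harm}
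r_{i-1}=\E\frac{N_i}{m+1-N_i}=\Bigl(1+\frac1m\Bigr)\E\frac1{v_i}-1 .
\end{equation}
Since $\E N_i/m=r_{i-1}-r_i$, this is the exact finite form of (\ref{eq:PV}).

We shall also need a variance bound, which follows from contraction in a standard way \cite{Oll}. Let $f(\lambda)$ be symmetric and 1-Lipschitz for the $\ell^1$ distance, let $P$ be the transition operator, and let $\lambda'$ be the table one step after $\lambda$. Then $P^jf$ is symmetric and $\rho^j$-Lipschitz. Up to reordering, $\lambda'$ is within distance $X+G$ of $\lambda$. By (\ref{eq:tau}), $\E X^2\le2\sum_a\tau_a\le2\beta^2$. Hence
\begin{equation}\label{eq:conc}
\Var f=\sum_{j\ge0}\E\Var\bigl(P^jf(\lambda')\mid\lambda\bigr)\le\sum_{j\ge0}\rho^{2j}\,\E(X+G)^2=O(n\beta^2).
\end{equation}

\subsection{Bounding the double tail of RH}

\begin{lemma}\label{lem:wall}
Consider an RH insertion into any table, and let $b$ be its mean number of probes. Then, with $D_a=\sum_{i\le a}v_i$,
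\[
\E\sum_{\mathrm{probes}}\ind\{A>a\}\,e^{D_a}\le b .
\]
In particular, in the steady state, $\E[e^{D_a};A>a]\le1$.
\end{lemma}
\begin{proof}
Let $p_i(t)$ be the fraction of cells that are free or have age below $i$ when probe $t$ is made. Given the past, $B_t\ge i$ has probability $1-p_i(t)\le e^{-p_i(t)}$. Therefore, given that probe $t$ takes place,
\[
\Pi_t=\prod_{i=1}^a\ind\{B_{t+i-1}\ge i\}\,e^{p_i(t+i-1)}
\]
has expectation at most 1. The product is zero if one of these probes finds a free cell.

Suppose that $A_{t+a}>a$. We have $A_{t+a}\le B_{t+i-1}+a-i+1$, so all the indicators equal 1. Ages of cells only increase during an insertion, so $p_i(t+i-1)\ge p_i(t+a)$. At time $t+a$ the probing key is counted in $N_i$ for each $i\le a$, so $p_i(t+a)=v_i(t+a)$. Thus $\Pi_t\ge e^{D_a(t+a)}$. Summing over $t$ proves the first claim, and (\ref{eq:last}) gives the second.
\end{proof}

By Lemma \ref{lem:wall}, Jensen's inequality and (\ref{eq:tau}),
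\begin{equation}\label{eq:Jensen}
\E[D_a\mid A>a]\le\ln(\beta/\tau_a)=\ln(r_0/r_a).
\end{equation}
Put $\Phi(r)=r+\ln r$ and $x_a=\Phi(r_0)-a(1+1/m)$. Here $r_0=\beta-1+\beta/m$, so $x_a=c-a+O(1)$ for $a\le3\beta$. Since $\E D_a=a(1+1/m)-r_0+r_a$, we may define
\[
d_a=\E D_a-\ln(r_0/r_a)=\Phi(r_a)-x_a .
\]
Equations (\ref{eq:King}) and (\ref{eq:Jensen}) give $d_a\le a^2/(2m\tau_a)$.

For a lower bound, let $u_i=(1+1/m)/(1+r_{i-1})$. By (\ref{eq:harm}), $\E[u_i/v_i]=1$, and so
\begin{equation}\label{eq:uv}
\E v_i-u_i=\E\frac{(v_i-u_i)^2}{v_i}\ge0 .
\end{equation}
Hence $\delta_i=r_{i-1}-r_i=1+1/m-\E v_i$ is at most $u_ir_{i-1}$. It is also at most 1. It follows that
\[
\ln\frac{r_{i-1}}{r_i}\le\frac{\delta_i}{r_i}\le u_i+\frac1{r_i}-\frac1{r_{i-1}} ,
\]
and summing gives
\begin{equation}\label{eq:sumu}
\E D_a\ge\sum_{i\le a}u_i\ge\ln(r_0/r_a)-1/r_a .
\end{equation}
We have proved the following.

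\begin{theorem}\label{thm:main}
In the steady state of a finite RH table, for every $a\ge0$,
\[
-\frac1{r_a}\le r_a+\ln r_a-x_a\le\frac{a^2}{2m\tau_a}\le\frac{a^2}{2mr_a}.
\]
\end{theorem}

For $m=\infty$ the upper bound becomes the comparison with Lambert's function in \cite{PV16}. We will often use the theorem in this form:
\begin{equation}\label{eq:range}
x_a\ge4\quad\Longrightarrow\quad \frac{x_a}2\le r_a\le x_a+d_a,\qquad |d_a|=O\Bigl(\frac{1+\gamma^2}{x_a}\Bigr).
\end{equation}
The first inequality follows by induction, starting from $x_0\le2r_0$. Indeed, if $r_{a-1}\ge2$, then $r_a\ge1$, and so $2r_a-1\ge\Phi(r_a)\ge x_a-1$. The other two are then immediate.

\subsection{Bounding the right tail of RH}

Let $0<\vartheta\le1$ and $\theta=\vartheta/m$. Use (\ref{eq:W}) with $g(w)=e^{-\theta w}$, together with $\sum_{j<Y}e^{-\theta j}\ge Y-\theta a^2/2$. Writing $w_0=n(a-\beta-\theta a^2/2)$, we get
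\[
\tau_a\,\E[e^{-\theta W_a}\mid A>a]\le\frac1n\E\bigl[e^{-\theta W_a}(W_a-w_0)\bigr]\le\frac{e^{-\theta w_0}}{\theta n}.
\]
By Jensen's inequality and (\ref{eq:Jensen}), the left side is at least $\tau_ae^{\vartheta a/\beta}(r_a/r_0)^\vartheta$. Since $n/m+1/\beta=1+1/m$, this gives
\[
\vartheta\,r_a^{1+\vartheta}\le\exp\Bigl(\vartheta x_a+\frac{\vartheta^2a^2}{2m}\Bigr).
\]
Take $\vartheta=1/(1+\gamma)$. For $c\le a\le3\beta$ we obtain $\tau_a=O\bigl((1+\gamma)e^{-(a-c)/(2+2\gamma)}\bigr)$. In particular,
\begin{equation}\label{eq:far}
\tau_{\lfloor3\beta\rfloor}=O\bigl(\sqrt\beta\,e^{-\sqrt\beta/4}\bigr).
\end{equation}
For $a>3\beta$, (\ref{eq:tau}) gives $\tau_a\le(\tau_{\lfloor3\beta\rfloor}\beta\alpha^a)^{1/2}$, and these terms sum to $O(1)$. Therefore
\begin{equation}\label{eq:right}
\E\bigl((X-c)^+\bigr)^2\le2\sum_{a\ge c}\tau_a=O\bigl((1+\gamma)^2\bigr).
\end{equation}
It follows that
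\begin{equation}\label{eq:left}
\E(c-X)^+=c-\beta+\tau_c=\ln\beta+O(1+\gamma).
\end{equation}

\section{Analysis of the search cost}

\subsection{Bounding the search cost of RH}

By (\ref{eq:right}) and (\ref{eq:left}), the search centered at $c$ costs $O(\log\beta+\gamma)$. To obtain the exact leading term, we spend almost all probes below $c$. The \emph{descending search} tries $c,c-1,\dots,1$, and inserts $c+j$ after the $j^2$th of these indices. Any remaining indices follow in increasing order. Thus $c-k$ has position at most $k+1+\sqrt k$, and $c+j$ has position at most $j^2+j$.

Suppose that $\gamma=O(1)$. Then $\E D_{c-k}=\ln(\beta/(k+1))+O(1)$ for $0\le k\le c$. This follows from (\ref{eq:range}) when $x_{c-k}\ge4$, and from (\ref{eq:left}) for the remaining, bounded, values of $k$. Hence, for $2k\le c$,
\[
k\Pr\{X\le c-2k\}\le\frac{\E W_{c-k}-\E W_{c-2k}}n\le2(\E D_{c-k}-\E D_{c-2k})=O(1).
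\]
So $\E\sqrt{(c-X)^+}=O(1)$. Together with (\ref{eq:right}) and (\ref{eq:left}), this proves the next result.

\begin{theorem}\label{thm:search}
In the steady state of RH, the search centered at $c$ has expected cost $O(\log\beta+\beta/\sqrt m)$. If $\beta=O(\sqrt m)$, the descending search has expected cost $\ln\beta+O(1)$. \qed
\end{theorem}

\subsection{Bounding the search cost of other disciplines}

Now take any discipline without lookahead, any initial table and any fixed order. Call the first $k$ indices of the order \emph{good}, and let $M$ be the number of cells holding a good age. Consider the bounded potential
\[
\Psi=m\sum_{j=1}^{m-M}\frac1j .
\]
It can decrease only when a probe of good age hits one of the other $m-M$ cells. So each probe of good age lowers it by at most 1 in expectation. A deletion raises it by $\frac mn\cdot\frac M{m+1-M}$ in expectation.

Each key makes at most $k$ probes of good age, so there are at most $k(n+T)$ of them in $T$ steps. The time average of $\E\frac M{m+1-M}$ is therefore at most $kn/m+o(1)$ as $T\to\infty$. By Jensen's inequality, for $k\le\beta$ the time average of the probability that a search costs more than $k$ is at least, up to $o(1)$,
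\begin{equation}\label{eq:miss}
1-\frac{(m+1)k}{m+kn}=\frac{m(1-k/\beta)}{m+kn}\ge\frac{1-k/\beta}{1+k}.
\end{equation}
Summing over $0\le k\le\beta$ gives the lower bound.

\begin{theorem}\label{thm:lower}
For every discipline without lookahead and every fixed search order, the expected search cost, averaged over the first $T$ steps, has lower limit at least $\ln\beta-1$ as $T\to\infty$. \qed
\end{theorem}

For RH with $\beta\le m^{1/6}$, orders that depend on the table gain only $O(1)$. By (\ref{eq:conc}), the frequency of each age has standard deviation $O(\gamma)$. Choosing the best $k$ ages separately for each table thus lowers (\ref{eq:miss}) by at most $O(\beta\gamma)+\Pr\{X>3\beta\}$. By (\ref{eq:far}), the sum of these errors over $k\le\beta$ is $O(1)$.

\subsection{Bounding the search cost before the steady state}

Suppose that $\gamma\le1$, so that $\beta\le m/2$. Build an RH table by $n$ insertions and then perform $t$ steps. Put
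\[
\mu_s=\beta-(\beta-\ln\beta)\rho^s,\qquad \Lambda=\min(\beta,\rho^{-t}),\qquad a=\lceil\mu_t+2\ln\Lambda\rceil\le3\beta .
\]
Let $M=\sum_x\min(\lambda_x,a)$, so that $D_a\ge a-M/m$. By Lemma \ref{lem:wall}, (\ref{eq:last}) and Cauchy--Schwarz, an insertion with mean cost $b$ makes on average at most
\begin{equation}\label{eq:high}
b\,\bigl(e^{-a}\,\E e^{M/m}\bigr)^{1/2}
\end{equation}
probes of age above $a$. Here $M$ is evaluated after the insertion.

A geometric variable of mean $b$ has $\E e^{\theta G}\le1/(1-b\theta)$ for $0\le\theta<1/b$. The $k$th initial insertion has mean cost $b_k=m/(m+1-k)$, and $M$ is at most the number of probes made so far. After this insertion, therefore,
\[
\E e^{M/m}\le\prod_{j\le k}\frac1{1-b_j/m}=\frac m{m-k}\le2b_k .
\]
Summing (\ref{eq:high}) over $k$ shows that the newly built table has $\E R_a=O(m\sqrt\beta\,e^{-a/2})=O(m)$.

In a later step, $M_{s+1}\le M_s-Y+G$, where $0\le Y\le a$ has conditional mean $M_s/n$. For $0\le\theta\le1/m$ this gives
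\[
\E e^{\theta M_{s+1}}\le e^{\theta\beta+O(\theta^2\beta^2)}\,\E e^{\rho\theta M_s}.
\]
Iterating, and using $\E e^{\rho^sM_0/m}\le(2\beta)^{\rho^s}$, we get $\E e^{M_s/m}=O(e^{\mu_s})$.

Each deletion multiplies $\E R_a$ by $\rho$. Also $\mu_t-\mu_{t-j}\ge j\beta\rho^t/(2n)$. Hence, at time $t$,
\[
\E R_a=O\Bigl(m+\beta\sum_{j<t}\rho^je^{(\mu_{t-j}-a)/2}\Bigr)=O\Bigl(m+\frac{n\beta}{\Lambda(1+\beta\rho^t)}\Bigr)=O(m).
\]
Finally, the mean age starts at $\frac1n\sum_kb_k\ge\ln\beta$, and each step multiplies its difference from $\beta$ by $\rho$. So $\E X\ge\mu_t$, and
\[
\E|X-a|=a-\E X+2\,\E R_a/n\le2\ln\Lambda+O(1).
\]

\begin{theorem}\label{thm:time}
Let $\beta\le\sqrt m$. After $t\ge0$ steps on a newly built RH table, a centered search has expected cost $O(1+\min(t/n,\ln\beta))$. \qed
\end{theorem}

Searches thus take constant expected time through $O(n)$ replacements, although $n$ replacements already raise the mean age from about $\ln\beta$ to $\Theta(\beta)$.

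\section{Analysis of the age distribution}

We return to the steady state. Limits are taken along arbitrary sequences of pairs $(m,n)$.

\subsection{Finding the variance of RH}

Let $\sigma^2=\Var X$ and $h(a)=\E(a-X)^+$. For integer $a$,
\begin{equation}\label{eq:h}
h(a)=\frac{\E W_a}n=\frac mn\Bigl(\ln\frac\beta{\tau_a}-\frac a\beta+d_a\Bigr).
\end{equation}
We have $\sigma^2=2\int_0^\beta h(a)\,da+\E((X-\beta)^+)^2$, and $h$ is increasing. By (\ref{eq:right}) and (\ref{eq:left}),
\begin{equation}\label{eq:sigma}
\sigma^2=2\sum_{0\le a\le\beta-1-\gamma}h(a)+O\bigl((\ln\beta+\gamma)^2\bigr).
\end{equation}
Write $k=\beta-a$. Since $\tau_a=k+h(a)\ge k$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:hup}
h(a)\le\frac mn\Bigl(\ln\frac\beta k-\frac a\beta+\frac{\gamma^2}{2k}\Bigr).
\end{equation}
Now $\int_0^1(y-1-\ln y)\,dy=\frac12$ and $\beta/(1+\gamma)\le\sqrt m$. So, as $\beta\to\infty$,
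\[
\sigma^2\le(1+o(1))\bigl(\beta+\tfrac12\gamma^2\ln m\bigr).
\]

For the lower bound, fix $0<\varepsilon<\frac14$. The two terms come from disjoint ranges of $k$.

If $k\ge\varepsilon\beta$, then (\ref{eq:hup}) gives $\tau_a=k+O_\varepsilon(1)$, and Theorem \ref{thm:main} gives $d_a\ge-o(1)$. By (\ref{eq:h}), this range contributes at least $2\beta\int_\varepsilon^1(y-1-\ln y)\,dy-o(\beta)$ to (\ref{eq:sigma}).

The second term is $o(\beta)$ unless $\beta\ge m/\ln^2m$, so assume this inequality. Let $m^{1/2+\varepsilon}\le k\le m^{1-\varepsilon}$. Then (\ref{eq:hup}) gives $\E W_a=O(m^{3/2-\varepsilon})$ and $\tau_a\sim k$. Lemma \ref{lem:wall} gives $\E[e^{W_a/m}\mid A>a]\le m$, and hence $\E[W_a^2\mid A>a]=O(m^2\ln^2m)$. Taking $g(w)=w^2$ in (\ref{eq:W}),
\[
k\,\E W_a^2\le\tau_a\,\E[W_a^2\mid A>a]+a^2\,\E W_a+a^3 .
\]
Thus $\E W_a^2=O(m^{3-2\varepsilon})=o(n\beta^2)$. Also $\E Y=\beta-\tau_a\sim\beta$. So (\ref{eq:King}) yields $\tau_a\E W_a\ge(1-o(1))\beta^2/2$, and therefore $h(a)\ge(1-o(1))\gamma^2/(2k)$. This range contributes at least $(\frac12-2\varepsilon-o(1))\gamma^2\ln m$. Letting $\varepsilon\to0$, we obtain the variance.

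\begin{theorem}\label{thm:var}
As $\beta\to\infty$, uniformly in $m$, the steady state variance of the age under RH satisfies
\[
\sigma^2\sim\beta+\frac{\beta^2\ln m}{2m}.
\]
In particular, $\sigma^2\sim\beta$ if and only if $(m-n)/\ln m\to\infty$. \qed
\end{theorem}

The new term is visible within a single table. Let $\bar X$ be the table's own mean age. Letting $a\to\infty$ in (\ref{eq:King}) gives
\begin{equation}\label{eq:mean}
\Var\bar X=\frac1n\E\binom X2\sim\frac{\gamma^2}2=o(\sigma^2),
\end{equation}
so $\E(X-\bar X)^2\sim\sigma^2$.

\subsection{Tables with many free cells}

Suppose that $\gamma\to0$, and let $F(r)=r^2/(1+r)$. We first show that
\begin{equation}\label{eq:approx}
r_{a+1}=F(r_a)+o(1)\qquad\text{whenever }a=c+O(1).
\end{equation}
The inequality $\delta_{a+1}\le u_{a+1}r_a$ already gives $r_{a+1}\ge F(r_a)-1/m$.

For the converse, fix $\varepsilon>0$ and call $R_a$ \emph{atypical} if $|R_a-\E R_a|>\varepsilon m$. By (\ref{eq:R}), the expected number of probes in a step that have age above $a$ and see an atypical $R_a$ is at most
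\[
\E\bigl[(X-a)^+;\ |R_a-\E R_a|+(X-a)^+>\varepsilon m\bigr].
\]
This is $o(1)$ by (\ref{eq:conc}), (\ref{eq:right}) and Cauchy--Schwarz. The same is true for $a+1$.

A probe of age above $a+1$ follows a probe with $A>a$ and $B>a$. Apart from $o(1)$ such pairs in expectation, $R_a$ is typical at the first probe and $R_{a+1}$ is typical at the second. In that case the number of cells of age above $a$ at the first probe, which is $R_a-R_{a+1}-1$, is at most $m(r_a-r_{a+1}+2\varepsilon)$. Therefore
\[
\tau_{a+1}\le\tau_a(r_a-r_{a+1}+2\varepsilon)+o(1).
\]
Since $r_a=O(1)$ and $\varepsilon$ is arbitrary, this proves (\ref{eq:approx}).

We claim that $r_{c+j}-\tilde r_{c+j}\to0$ for each fixed $j$ with $c+j\ge0$. We may assume that $\beta$ is bounded or tends to infinity. The map $F$ is 1-Lipschitz, so in the bounded case it suffices to iterate (\ref{eq:approx}) from $r_0=\tilde r_0+o(1)$.

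Let $\beta\to\infty$. One step of (\ref{eq:PV}) lowers $\Phi$ by at least 1 and by at most $1+1/\tilde r_{a+1}-1/\tilde r_a$. Hence
\[
-1/\tilde r_a\le\Phi(\tilde r_a)-\bigl(\Phi(\beta-1)-a\bigr)\le0 .
\]
Take $a=c-k$ with $k$ large and fixed. Then $\Phi(\beta-1)-a=x_a+o(1)$, and the induction used for (\ref{eq:range}) gives $\tilde r_a=\Omega(k)$. Since $\Phi'\ge1$, comparison with (\ref{eq:range}) gives $|r_{c-k}-\tilde r_{c-k}|\le O(1/k)+o(1)$. Iterating (\ref{eq:approx}) and then letting $k\to\infty$ proves the claim.

Taking second differences, $\Pr\{X=c+j\}-\Pr\{\tilde X=c+j\}\to0$ for each $j$. The tail bounds used for Theorem \ref{thm:search} show that $X-c$ is tight. This gives the following.

\begin{theorem}\label{thm:many}
If $\beta/\sqrt m\to0$, the total variation distance between the steady state law of $X$ and the law defined by (\ref{eq:PV}) tends to zero. \qed
\end{theorem}

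\subsection{Tables with few free cells}

Suppose now that $\gamma\to\infty$. Fix a real number $x$ and put
\[
a=c+\lfloor x\gamma\rfloor,\qquad Z=\frac{D_a-\ln\beta}\gamma .
\]
We will see that $Z$ has in the limit the stationary law of an Ornstein--Uhlenbeck process reflected at zero. The first task is to locate the barrier.

\begin{lemma}\label{lem:barrier}
The negative part of $Z$ satisfies $\E Z^-\to0$.
\end{lemma}
\begin{proof}
If $x_0<\gamma^2$, then $\ln\beta=O(\ln\gamma)$ and there is nothing to prove. Otherwise let $b$ be the largest index with $x_b\ge\gamma^2$. Eventually $b\le a$. By (\ref{eq:sumu}) and (\ref{eq:range}),
\[
\sum_{i\le b}u_i\ge\ln\beta-2\ln\gamma-O(1).
\]
Group the indices $1\le i\le b$ according to the $j\ge0$ for which $2^j\gamma^2\le x_i<2^{j+1}\gamma^2$. In each group $\sum u_i=O(1)$, by (\ref{eq:range}). If $l$ is the last index of group $j$, then (\ref{eq:uv}) and (\ref{eq:sumu}) bound the sum of $\E v_i-u_i$ over the group by $d_l+1/r_l=O(2^{-j})$.

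We have $(u-v)^+\le\sqrt u\,|u-v|/\sqrt v$. So (\ref{eq:uv}) and Cauchy--Schwarz bound the sum of $\E(u_i-v_i)^+$ over the group by $O(2^{-j/2})$. Since $D_a\ge\sum_{i\le b}v_i$, it follows that $\E(\ln\beta-D_a)^+\le2\ln\gamma+O(1)$.
\end{proof}

Let $\varphi$ be bounded, with two bounded derivatives. Apply (\ref{eq:W}) with $g(W_a)=\varphi(Z)$. By Taylor's formula, the sum on its right side is
\[
Y\varphi(Z)+\binom Y2\frac{\varphi'(Z)}{m\gamma}+O(1).
\]
Since $W_a\le na$, we have $W_a/n=D_a+O(1)$, and so $\E[Y\mid\lambda]=\beta+\gamma(x-Z)+O(1)$. Moreover $Y\le a\sim\beta$ and $\E Y\sim\beta$, so $\binom Y2/(m\gamma^2)\to\frac12$ in $L^1$. Dividing by $\gamma$ gives
\begin{equation}\label{eq:OU}
\E\bigl[(x-Z)\varphi(Z)+\tfrac12\varphi'(Z)\bigr]+\int\varphi\,d\nu=o(1),
\end{equation}
where $\nu(\cdot)=(\beta/\gamma)\Pr\{A>a,\ Z\in\cdot\}$.

The mass of $\nu$ is $\tau_a/\gamma$, which is bounded by (\ref{eq:right}). Taking $\varphi=1$ shows that $\E Z$ is bounded. By Lemma \ref{lem:barrier}, we may pass to a subsequence along which $\tau_a/\gamma\to t$ and the law of $Z$ tends to a probability measure $\mu$ on $[0,\infty)$.

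Fix $\varepsilon>0$. Lemma \ref{lem:wall} gives $\nu((\varepsilon,\infty))\le e^{-\varepsilon\gamma}/\gamma\to0$. Next take $\varphi\ge0$ equal to 1 below $-\varepsilon$ and to 0 above $-\varepsilon/2$. Lemma \ref{lem:barrier} and (\ref{eq:OU}) then give $\nu((-\infty,-\varepsilon))\to0$. Thus $\nu$ tends to a point mass of size $t$ at zero.

Using compactly supported $\varphi$ in (\ref{eq:OU}), we conclude that the distributional derivative of $e^{z^2-2xz}\mu$ is a point mass of size $2t$ at zero. So $\mu$ has density $2te^{2xz-z^2}$ on $z>0$. Its total mass is 1, which determines $t$ independently of the subsequence:
\begin{equation}\label{eq:psi}
\frac{\E(X-c-x\gamma)^+}\gamma\longrightarrow\psi(x)=\Bigl(2\int_0^\infty e^{2xz-z^2}\,dz\Bigr)^{-1}.
\end{equation}
The left side is convex in $x$, so its one-sided derivatives converge to $\psi'(x)$. A direct computation gives $-\psi'=2\psi\cdot(x+\psi)$, which tends to 1 at $-\infty$ and to 0 at $+\infty$.

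\begin{theorem}\label{thm:few}
If $\beta/\sqrt m\to\infty$, then in the steady state of RH, for every real $x$,
\[
\Pr\Bigl\{X>\beta+\ln\beta+\frac{x\beta}{\sqrt m}\Bigr\}\longrightarrow2\psi(x)\bigl(x+\psi(x)\bigr).
\]
\end{theorem}

In a full table, (\ref{eq:psi}) and $\psi(0)=1/\sqrt\pi$ give $\E|X-m|\sim2\sqrt{m/\pi}$. Mean-centered search therefore costs $\Theta(\sqrt m)$. Centering at the table's own mean does not change this order, because (\ref{eq:mean}) gives $\E|\bar X-m|\le(1+o(1))\sqrt{m/2}$, and $1/\sqrt2<2/\sqrt\pi$.

\section{Analysis of organ-pipe search}

Although the ages in a nearly full table are widely spread, we now show that on average they lie within $O(\log m)$ of a set of $O(\log m)$ centers. The centers are determined by the costs of past insertions. By Theorem \ref{thm:search} we may assume that $\beta\ge\sqrt m$.

Number the last $S=\lceil3n\ln m\rceil$ steps backwards, so that step 1 is the most recent, and let $w_j=\rho^{j-1}$. Write the number of probes in step $j$ as $G_j=\lceil E_j/\kappa\rceil$, where $\kappa=-\ln\alpha$ and the $E_j$ are independent exponential variables of mean 1. Define the convex, piecewise linear function
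\[
L(a)=\max_{0\le s\le S}\ \sum_{j\le s}w_j\,(a-E_j/\kappa),
\]
and let $J$ be its number of breakpoints.

\subsection{Bounding the number of centers}

For equal weights, the distribution of $J$ was found by Sparre Andersen \cite{SA}. For unequal weights we adapt the use of Stein's identity by Meyer and Woodroofe \cite{MW}.

\begin{lemma}\label{lem:J}
$\|J\|_4=O(\log m)$.
\end{lemma}
\begin{proof}
The \emph{average} of an interval of indices will mean $\sum w_jE_j/\sum w_j$ over that interval. The greatest convex minorant of the points $(\sum_{j\le s}w_j,\sum_{j\le s}w_jE_j)$ gives a partition $\mathcal P$ of $\{1,\dots,S\}$ into $J$ blocks. Their averages $b_1<\dots<b_J$ are $\kappa$ times the breakpoints of $L$. Let $\hat E_j$ be the average of the block containing $j$.

Up to a null set, a given partition occurs on a polyhedral cone with three kinds of constraint. First, $E_j\ge0$. Second, each initial segment of a block has average at least that of the block. Third, $b_i\le b_{i+1}$.

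On this cone consider the polynomial vector field $V_j=E_j(\hat E_j-1)$. On each block it is a multiple of $E$, so it is tangent to facets of the first two kinds. The multiples agree when $b_i=b_{i+1}$, so it is also tangent to those of the third kind. Hence $\operatorname{div}(Ve^{-\sum E_j})$ has integral zero over the cone. As $\operatorname{div}V=\sum_j(\hat E_j-1)+\sum_ib_i$, we obtain
\[
\E\Bigl[\sum_ib_i\Bigm|\mathcal P\Bigr]=\E[U\mid\mathcal P],\qquad U=\sum_j(E_j-1)(\hat E_j-1).
\]
Let $U'$ count the indices with $\hat E_j<\frac12$. Then $J\le2\sum_ib_i+U'$. Since $J$ is a function of $\mathcal P$, it follows that $\|J\|_4\le2\|U\|_4+\|U'\|_4$.

If $[s,t]$ is the block containing $j$, then $\hat E_j$ lies between the averages of $[1,t]$ and $[s,S]$. Both intervals have length at least $\ell_j=\min(j,S+1-j)$. Fix $p\ge2$, and consider the largest deviation from 1 among the averages of intervals that begin at 1 or end at $S$.

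For lengths in $[2^i,2^{i+1})$ with $2^i\le n$, the weights vary by a bounded factor. The Doob and Marcinkiewicz--Zygmund inequalities then bound this deviation by $O(2^{-i/2})$ in $L^p$. For lengths at least $n$, all normalized weights are $O(1/n)$. Bernstein's inequality and a union bound then give $O(\eta)$ in $L^p$, where $\eta=\sqrt{(\ln m)/n}$. Therefore
\[
\|\hat E_j-1\|_p=O_p(\ell_j^{-1/2}+\eta).
\]

With $p=16$, Markov's inequality gives $\|U'\|_4=O\bigl(\sum_j(\ell_j^{-1/2}+\eta)^4\bigr)=O(1)$.

To bound $U$, split the indices into intervals on which $2^i\le\ell_j<2^{i+1}$, at most two for each $i$. Since $\hat E_j$ is monotone, summation by parts bounds the contribution of an interval by $3\max|\hat E_j-1|$ times the largest absolute partial sum of the $E_j-1$ in it. The first maximum is attained at an endpoint. Taking $p=8$, the contribution has $L^4$ norm $O(1+2^{i/2}\eta)$. Summing over $i$ gives $\|U\|_4=O(\log S+\eta\sqrt S)=O(\log m)$.
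\end{proof}

\subsection{Bounding the distance to the centers}

Fix an integer $0\le a\le m^2$. Let $W^{(j)}$ be the value of $W_a$ after step $j$, and let $T_j$ be the number of probes of age above $a$ in that step. Let $X_j$ be the age of the key that it deletes. Then
\[
W^{(j)}=W^{(j+1)}+\min(X_j,a)-G_j+T_j=\rho W^{(j+1)}+a-G_j+T_j+\xi_j ,
\]
where $\xi_j=\min(X_j,a)-a+W^{(j+1)}/n$. For every $0\le s\le S$, the present value is therefore
\begin{equation}\label{eq:unroll}
W_a=\rho^sW^{(s+1)}+\sum_{j\le s}w_j(a-G_j+T_j+\xi_j).
\end{equation}
Let $\Xi_a=\max_s|\sum_{j\le s}w_j\xi_j|$. Let $H$ be the largest value of $W_{A-1}$ at any probe of these $S$ steps.

Choosing in (\ref{eq:unroll}) the $s$ that attains $L(a)$ gives $W_a\ge L(a)-n-\Xi_a$. For the other direction, choose the largest $s\le S$ with $T_1=\dots=T_s=0$. If $s<S$, then step $s+1$ contains a probe of age above $a$. Since $W_a$ cannot increase during an insertion, $W^{(s+1)}\le H$. If $s=S$, then $\rho^sW^{(s+1)}\le m^{-3}na\le1$. Thus
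\begin{equation}\label{eq:WL}
|W_a-L(a)|\le H+\Xi_a+n .
\end{equation}

We bound the two random errors. By Lemma \ref{lem:wall},
\[
\Pr\{H>ym\}\le S\beta\sum_{i\ge0}e^{-y-i/\beta}=O(m^4e^{-y}),
\]
so $\|H\|_2=O(m\log m)$.

Now condition on $\mathcal E=(E_1,\dots,E_S)$. The deleted coordinates are independent of $\mathcal E$, so $\xi_S,\dots,\xi_1$ are martingale differences. Truncation at $a$ does not increase variance. Hence Doob's inequality gives, for every $a$,
\[
\E[\Xi_a^2\mid\mathcal E]\le\Gamma^2,\qquad\text{where}\quad\Gamma^2=16\sum_jw_j^2\,\E[(X_j-\beta)^2\mid\mathcal E].
\]
This bound remains valid when $a$ is chosen as a function of $\mathcal E$. By Theorem \ref{thm:var}, $\E\Gamma^2\le16n\sigma^2=O(m^2\log m)$.

Let $C$ consist of $0$, $m^2$ and the breakpoints of $L$ between them. Extend the definition of $W_a$ to real $a$. If $y<y'$ are consecutive points of $C$, then
\[
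\sum_{x:\ y\le\lambda_x\le y'}\operatorname{dist}(\lambda_x,C)=W_y+W_{y'}-2W_{(y+y')/2}.
\]
The same second difference of $L$ is zero. Both functions are $n$-Lipschitz, so we may round the three arguments at a cost of $O(n)$ and apply (\ref{eq:WL}). Summing over the intervals,
\[
\E\bigl[\operatorname{dist}(X,C);\,X\le m^2\bigm|\mathcal E\bigr]=O\Bigl(|C|\,\frac{n+\Gamma+\E[H\mid\mathcal E]}n\Bigr).
\]

Try the ages by increasing distance from $C$. An age at distance $d$ then has position at most $|C|(2d+1)$, and $|C|\le J+2\le S+2$. Distances of keys older than $m^2$ contribute $o(1)$, by (\ref{eq:tau}). By Cauchy--Schwarz and Lemma \ref{lem:J}, the expected cost is
\[
O\Bigl(\|J+2\|_4^2\ \frac{n+\|\Gamma\|_2+\|H\|_2}n\Bigr)=O(\log^3m)=O(\log^3\beta).
\]
Organ-pipe search does at least as well as this order in every table, without knowing $C$. We have therefore proved our last result.

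\begin{theorem}\label{thm:organ}
In the steady state of RH, organ-pipe search has expected cost $O(\log^3\beta)$, uniformly in $m$ and $n$. In particular, in a completely full table it costs $O(\log^3m)$, although the mean age is $m$ and mean-centered search costs $\Theta(\sqrt m)$. \qed
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BKZ} M. A. Bender, W. Kuszmaul and R. Zhou. Tight bounds for classical open addressing. \emph{Proc. 65th FOCS}, 2024. arXiv:2409.11280.

\bibitem{Celis} P. Celis. \emph{Robin Hood Hashing}. PhD thesis, University of Waterloo, 1986. Technical Report CS-86-14.

\bibitem{CLM} P. Celis, P.-\AA. Larson and J. I. Munro. Robin Hood hashing. \emph{Proc. 26th FOCS}, 281--288, 1985.

\bibitem{DMV} L. Devroye, P. Morin and A. Viola. On worst-case Robin Hood hashing. \emph{SIAM J. Comput.} 33(4):923--936, 2004.

\bibitem{King} J. F. C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika} 49:315--324, 1962.

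\bibitem{MW} M. Meyer and M. Woodroofe. On the degrees of freedom in shape-restricted regression. \emph{Ann. Statist.} 28(4):1083--1104, 2000.

\bibitem{Mit} M. Mitzenmacher. A new approach to analyzing Robin Hood hashing. arXiv:1401.7616, 2014.

\bibitem{Oll} Y. Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256(3):810--864, 2009.

\bibitem{PV16} P. V. Poblete and A. Viola. Robin Hood Hashing really has constant average search cost and variance in full tables. arXiv:1605.04031, 2016.

\bibitem{PV19} P. V. Poblete and A. Viola. Analysis of Robin Hood and other hashing algorithms under the random probing model, with and without deletions. \emph{Combin. Probab. Comput.} 28(4):600--617, 2019.

\bibitem{SA} E. Sparre Andersen. On the fluctuations of sums of random variables II. \emph{Math. Scand.} 2:195--223, 1954.

\end{thebibliography}
\end{document}
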